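# A short proof of quenched mixing for random walk on supercritical dynamical percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peres, Sousi and Steif proved that random walk on dynamical percolation on $\mathbb Z_n^d$, with refresh rate $\mu$, has quenched mixing time at most $(\log n)^a(n^2+1/\mu)$, provided $\theta(p)>1/2$. We give a short proof that works for every $p>p_c$ and replaces $(\log n)^a$ by $C\log n$, which is optimal in their statement. The proof is a Poincaré inequality for two walkers in a common environment. Its only input from percolation is the classical fact that a supercritical box has many disjoint open crossings.

## 1. Introduction

Fix $d\ge2$ and $p\in(p_c,1)$, where $p_c$ is the critical probability for bond percolation on $\mathbb Z^d$. Let $\theta(p)$ be the percolation probability. Constants $c,C>0$ depend only on $d$ and $p$ and may change from line to line.

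For $n\ge3$ let $V=\mathbb Z_n^d$ be the torus, $E$ its edge set, and $N=n^d$. Let $U$ be the uniform measure on $V$, and $\nu$ the Bernoulli($p$) product measure on $\Omega=\{0,1\}^E$.

In dynamical percolation $\eta=(\eta_t)_{t\ge0}$, each edge independently refreshes at rate $\mu$, becoming open with probability $p$ and closed otherwise. The walk $X$ crosses each open edge at its current position at rate $1/(2d)$. We write $\mathcal P_{\eta_0}$ for the law of $\eta$ started from $\eta_0$, and $\mathbb P_{x,\eta}$ for the law of the walk started from $x$, given the whole trajectory $\eta$. The quenched mixing times are
$$
t_{\rm mix}(\varepsilon,x,\eta)=\inf\{t:\|\mathbb P_{x,\eta}(X_t\in\cdot)-U\|_{\rm TV}\le\varepsilon\},\qquad
t_{\rm mix}(\varepsilon,\eta)=\max_x t_{\rm mix}(\varepsilon,x,\eta).
$$
The distance in this definition is non-increasing in $t$, because $U$ is stationary in every environment.

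### Previous results

Peres, Stauffer and Steif [13] introduced the model. They showed that the mixing time has order $n^2/\mu$ for $p<p_c$, and conjectured that the walk mixes in time of order $n^2+1/\mu$ for $p>p_c$. The best result towards this that I know of is the main theorem of Peres, Sousi and Steif.

**Theorem A** ([12, Theorem 1.3]). *Suppose $\theta(p)>1/2$ and $\mu\le1/2$. There is $a=a(d,p)$ such that, for all large $n$,*
$$
\sup_{\eta_0}\mathcal P_{\eta_0}\Big(t_{\rm mix}(n^{-3d},\eta)\ge(\log n)^a\big(n^2+1/\mu\big)\Big)\le n^{-d}.
$$

Their proof gives an exponent $a>16d+47$. It uses evolving sets, the Diaconis–Fill coupling, an estimate of the time to hit the giant cluster, the isoperimetric profile of that cluster, and the companion paper [11]. For general $p>p_c$ they prove mixing at a randomised stopping time [12, Theorem 1.6].

Hermon and Sousi [9] later bounded the relaxation and mixing times of the chain $(X_t,\eta_t)$ by $Cn^2/\mu$, for every $p\in(0,1)$ and $\mu\le1$. Gu, Jiang, Peres, Shi, Wu and Yang [8] streamlined the evolving-set argument for a stationary environment on $\mathbb Z^d$. They obtained a sharp lower bound on the mean squared displacement, rather than a mixing bound. See also [10] for a discussion of the conjecture. I know of no proof of Theorem A other than the original one.

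### What is new

**Theorem 1.** *Let $d\ge2$ and $p\in(p_c,1)$. For all $n\ge3$, $\mu>0$, $\varepsilon\in(0,1)$ and $\eta_0\in\Omega$,*
$$
\mathcal P_{\eta_0}\Big(t_{\rm mix}(\varepsilon,\eta)>C\big(n^2+1/\mu\big)\log(n/\varepsilon)\Big)\le\varepsilon .
$$

Taking $\varepsilon=n^{-3d}$ gives Theorem A with any $a>1$, without the hypothesis $\theta(p)>1/2$. Since a deterministic time is a stopping time, [12, Theorem 1.6] follows too.

The complete proof is in Sections 2–4 and uses none of the tools listed above. Section 5 is not needed for Theorem 1. It treats exit times, shows that the factor $\log n$ is optimal in Theorem A, and proves that the chain $(X_t,\eta_t)$ has mixing time of order exactly $n^2+(\log n)/\mu$.

### Inputs

Besides elementary facts about finite reversible chains, we use two textbook results.

**Efron–Stein inequality** [2, Theorem 3.1]. Let $\mathsf E_e$ denote averaging over the coordinate $\omega(e)$ under $\nu$. For every $f:\Omega\to\mathbb R$,
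$$
\operatorname{Var}_\nu f\le\sum_{e\in E}\int(f-\mathsf E_ef)^2\,d\nu. \tag{1}
$$

**Disjoint crossings** [6, Theorem 7.68; for $d=2$ see also Lemma 11.22]. In ordinary bond percolation with $p>p_c$, let $M_r$ be the maximal number of edge-disjoint open paths in $[-r,r]^d$ from the face $\{x_1=-r\}$ to the face $\{x_1=r\}$. Then $M_r\ge cr^{d-1}$ with probability at least $1-\exp(-cr^{d-1})$. We need only the consequence that, for some $\beta=\beta(d,p)>0$,
$$
\mathbf E\,M_r\ge\beta r^{d-1}\qquad\text{for all integers } r\ge1. \tag{2}
$$
This is a standard consequence of the Grimmett–Marstrand theorem [7], on which [12] also relies.

### The idea

The main difficulty in [12] is that the walker is correlated with the environment and might avoid the giant cluster. A Poincaré inequality avoids this difficulty, because it involves only the stationary measure, under which position and environment are independent.

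We split a function of position and environment as $F=g+h$, where $g$ is the average of $F$ over the environment. Refreshing controls $h$, at cost $1/\mu$. The function $g$ does not depend on the environment, so its increments can be estimated along whichever paths happen to be open. This costs $n^2$, and $h$ enters only at the two ends of each path. Running the argument with two walkers gives a quenched bound.

Several ingredients are classical. Path arguments for Poincaré inequalities appear in [5], and disjoint crossings are used to bound conductivity in [3]. Using two walkers to control a quenched law is standard for random environments; see [1]. The spectral gap of $(X_t,\eta_t)$ was studied in [9] by a different method.

## 2. A static inequality

Throughout, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2$ of the relevant product of the probability measures $U$ and $\nu$. For a vector $z$, $|z|$ is the maximum norm.

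For $F:V\times\Omega\to\mathbb R$, the Dirichlet form of the walk in a frozen environment, averaged over that environment, is
$$
W(F)=\frac1{2dN}\sum_{e=\{a,b\}\in E}\int\omega(e)\big(F(a,\omega)-F(b,\omega)\big)^2\,d\nu(\omega).
$$

**Lemma 2.** *Let $g(x)=\int F(x,\omega)\,d\nu(\omega)$ and $h=F-g$. For every $z\in\mathbb Z^d$,*
$$
\|g(\cdot+z)-g\|^2\le C\big(|z|^2\,W(F)+\|h\|^2\big).
$$

The point is that $\|h\|^2$ is not multiplied by $|z|^2$.

*Proof.* Put $D(z)=\|g(\cdot+z)-g\|$. Then $D(-z)=D(z)$ and $D(z+z')\le D(z)+D(z')$. Let $u_1,\dots,u_d$ be the unit coordinate vectors.

**Step 1: a bound for any family of disjoint open paths.** For each $\omega$, let $\Gamma(\omega)$ be a family of edge-disjoint $\omega$-open paths with lengths in $[1,\ell]$. Suppose their edges lie in a fixed set $E_0$ and their endpoints lie in a fixed set $V_0$. For a path $\gamma$ from $a$ to $b$ write $z_\gamma=b-a$. We claim that, for $\omega\sim\nu$,
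$$
\mathbf E\sum_{\gamma\in\Gamma(\omega)}D(z_\gamma)^2\le 6d\,\big(\ell\,|E_0|\,W(F)+|V_0|\,\|h\|^2\big). \tag{3}
$$

Let $\xi\sim U$ be independent of $\omega$, and let $\xi+\omega$ be the configuration $\omega$ translated by $\xi$. For a vertex $a$ and an edge $e=\{a,b\}$ set
$$
H_a=h(\xi+a,\xi+\omega)^2,\qquad
G_e=\omega(e)\big(F(\xi+a,\xi+\omega)-F(\xi+b,\xi+\omega)\big)^2 .
$$
The pair $(\xi,\xi+\omega)$ has law $U\otimes\nu$, and $\omega(e)$ is the state of the edge $\xi+e$ in $\xi+\omega$. Hence
$$
\mathbf EH_a=\|h\|^2,\qquad \mathbf EG_e\le 2d\,W(F).
$$
If $\gamma\in\Gamma(\omega)$ runs from $a$ to $b$, then $g=F-h$ and Cauchy–Schwarz give
$$
\big(g(\xi+b)-g(\xi+a)\big)^2\le3\ell\sum_{e\in\gamma}G_e+3H_a+3H_b .
$$
Given $\omega$, the left side has mean $D(z_\gamma)^2$. Each edge lies on at most one path, and each vertex occurs at most $2d$ times as an endpoint. So the sum over $\gamma$ of the right side is at most $3\ell\sum_{e\in E_0}G_e+6d\sum_{a\in V_0}H_a$. Taking expectations proves (3).

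**Step 2: unit steps.** Let $\Gamma(\omega)$ consist of the edge $\{0,u_i\}$ if it is open, and be empty otherwise. Then (3) gives
$$
p\,D(u_i)^2\le6d\,\big(W(F)+2\|h\|^2\big). \tag{4}
$$

**Step 3: long steps.** Let $r$ be an integer with $1\le r<n/2$, so that the box $[-r,r]^d$ embeds in the torus. Choose $M_r$ edge-disjoint open crossings of it, oriented from left to right. Let $\Gamma(\omega)$ consist of those of length at most $\ell=2d3^dr/\beta$.

The box has at most $d(3r)^d$ edges, so at most $d(3r)^d/\ell=\beta r^{d-1}/2$ crossings are discarded. By (2), $\mathbf E|\Gamma|\ge\beta r^{d-1}/2$. The two faces have at most $2(3r)^{d-1}$ vertices, so (3) gives
$$
\mathbf E\sum_{\gamma\in\Gamma}D(z_\gamma)^2\le Cr^{d-1}\big(r^2W(F)+\|h\|^2\big).
$$
Let $\rho(x_1,\dots,x_d)=(x_1,-x_2,\dots,-x_d)$. This map preserves the box, the two faces and $\nu$. Applying (3) to the family $\rho\Gamma(\rho\omega)$ therefore gives the same bound for $\mathbf E\sum_{\gamma\in\Gamma}D(\rho z_\gamma)^2$.

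Every crossing satisfies $z_\gamma+\rho z_\gamma=4ru_1$, so
$$
D(4ru_1)^2\le2D(z_\gamma)^2+2D(\rho z_\gamma)^2 .
$$
Sum over $\gamma\in\Gamma$, take expectations and divide by $\mathbf E|\Gamma|$. The same argument applies in each coordinate direction, and gives
$$
D(4ru_i)^2\le C\big(r^2W(F)+\|h\|^2\big). \tag{5}
$$

Finally, reducing $z$ modulo $n$, we may assume $1\le|z|\le n/2$. Then $z$ is a sum of at most $d$ vectors $\pm4ru_i$ with $4r\le|z|$ and at most $3d$ vectors $\pm u_i$. The lemma follows from (4), (5) and the subadditivity of $D$. $\square$

## 3. The spectral gap for two walkers

Let $X$ and $Y$ be two walks in the same environment, driven by independent clocks and choices. They are conditionally independent given $\eta$. The triple $(X_t,Y_t,\eta_t)$ is a Markov chain on $V\times V\times\Omega$; let $P_t$ be its semigroup.

The walkers' jump rates are symmetric, and refreshing an edge is reversible for $\nu$. So the chain is reversible for $U\otimes U\otimes\nu$, with Dirichlet form
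$$
\mathcal E(F)=\frac1N\sum_yW\big(F(\cdot,y,\cdot)\big)+\frac1N\sum_xW\big(F(x,\cdot,\cdot)\big)+\mu\sum_{e\in E}\|F-\mathsf E_eF\|^2 .
$$

**Proposition 3.** *With $T=C(n^2+1/\mu)$, every $F:V\times V\times\Omega\to\mathbb R$ satisfies $\operatorname{Var}F\le T\,\mathcal E(F)$. Consequently,*
$$
\|P_t\varphi\|\le e^{-t/T}\|\varphi\|\qquad\text{for every $\varphi$ of mean zero.} \tag{6}
$$

*Proof.* Let $g(x,y)=\int F(x,y,\omega)\,d\nu(\omega)$ and $h=F-g$. Applying (1) for each $(x,y)$ gives
$$
\|h\|^2\le\mathcal E(F)/\mu. \tag{7}
$$
Apply Lemma 2 to $F(\cdot,y,\cdot)$ and average over $y$. Do the same with the two walkers exchanged. By the triangle inequality and (7), for every $z\in\mathbb Z^{2d}$,
$$
\|g(\cdot+z)-g\|^2\le C\big(|z|^2+1/\mu\big)\,\mathcal E(F). \tag{8}
$$
The average of the left side over $z\in\{0,\dots,n-1\}^{2d}$ is $2\operatorname{Var}g$. Since $\operatorname{Var}F=\operatorname{Var}g+\|h\|^2$, the first claim follows. It implies (6) because $\frac{d}{dt}\|P_t\varphi\|^2=-2\mathcal E(P_t\varphi)$. $\square$

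## 4. Proof of Theorem 1

Start the chain from $(x,x,\eta_0)$, and let $\mathbb E$ denote expectation over both walkers and the environment. Put $\varphi(v,w,\omega)=N\mathbf 1\{v=w\}-1$. This function has mean zero, and $\|\varphi\|^2\le N$.

Write $\delta_t(x,\eta)=\|\mathbb P_{x,\eta}(X_t\in\cdot)-U\|_{\rm TV}$. By Cauchy–Schwarz and the conditional independence of the walkers,
$$
4\,\delta_t(x,\eta)^2\le N\sum_y\mathbb P_{x,\eta}(X_t=y)^2-1=\mathbb E\big[\varphi(X_t,Y_t,\eta_t)\,\big|\,\eta\big]. \tag{9}
$$

We first let the environment forget $\eta_0$. Put $q=\min(p,1-p)$ and $s=\mu^{-1}\log(dN/q)$. At time $s$ the $dN$ edges are independent, and each has not yet refreshed with probability $q/(dN)$. Hence, for every $\omega$,
$$
\mathcal P_{\eta_0}(\eta_s=\omega)\le\Big(1+\frac1{dN}\Big)^{dN}\nu(\omega)\le3\,\nu(\omega).
$$
So the density $f$ of $(X_s,Y_s,\eta_s)$ with respect to $U\otimes U\otimes\nu$ is at most $3N^2$. As $f$ has mean one, $\|f\|^2\le3N^2$.

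By (9), the Markov property and (6),
$$
4\,\mathbb E\big[\delta_{s+t}(x,\eta)^2\big]\le\langle f,P_t\varphi\rangle\le\sqrt3\,N^{3/2}e^{-t/T}. \tag{10}
$$
Markov's inequality and a union bound over $x$ give
$$
\mathcal P_{\eta_0}\Big(\max_x\delta_{s+t}(x,\eta)>\varepsilon\Big)\le N^{5/2}\varepsilon^{-2}e^{-t/T}.
$$
For $t=3T\log(N/\varepsilon)$ the right side is at most $\varepsilon$, and $s+t\le C(n^2+1/\mu)\log(n/\varepsilon)$. This proves Theorem 1, and with it Theorem A. $\blacksquare$

## 5. Complements

### Exit times

The following improves [12, Corollary 1.7], which has $(\log r)^a$ in place of $C\log r$.

**Corollary 4.** *Consider the walk on dynamical percolation on $\mathbb Z^d$, with $p\in(p_c,1)$, started from $0$ and any initial configuration. For an integer $r\ge2$ let $\tau_r=\inf\{t:|X_t|\ge r\}$. Then $\mathbb E\tau_r\le C(r^2+1/\mu)\log r$.*

*Proof.* Up to time $\tau_r$ we may regard the walk as living on the torus of side $n=8r$, where $B=\{|x|<r\}$ has $U(B)\le1/4$. Apply Theorem 1 with $\varepsilon=1/4$. From any initial state, the walk is in $B$ at time $t=C(n^2+1/\mu)\log(4n)$ with probability at most $3/4$. The Markov property of $(X_t,\eta_t)$ then gives $\mathbb E\tau_r\le4t$. $\square$

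### The logarithm in Theorem A is necessary

Let $\Delta(t)$ be the total variation distance between $U$ and the law of $X_t$ averaged over the environment, maximised over $(x,\eta_0)$. Then
$$
\Delta(t)\ge\tfrac13e^{-10t/n^2}\qquad\text{and}\qquad\Delta(t)\ge e^{-2d\mu t}-n^{-d}. \tag{11}
$$
For the first bound, take $\psi(x,y,\omega)=\sqrt2\cos(2\pi x_1/n)$. It has mean zero and norm one, and $\mathcal E(\psi)=\frac pd(1-\cos\frac{2\pi}n)\le10/n^2$. Jensen's inequality for its spectral measure gives $\langle\psi,P_t\psi\rangle\ge e^{-10t/n^2}$. On the other hand, $|P_t\psi|\le2\sqrt2\,\Delta(t)$ pointwise.

For the second bound, start with all edges closed. With probability $e^{-2d\mu t}$ no edge at $x$ has refreshed by time $t$, and then $X_t=x$.

Now suppose the conclusion of Theorem A holds with a time $t$ in place of $(\log n)^a(n^2+1/\mu)$. Then $\Delta(t)\le2n^{-d}$, and (11) forces $t\ge c(n^2+1/\mu)\log n$ for large $n$.

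### Mixing to fixed accuracy

**Theorem 5.** *Let $p\in(p_c,1)$. For all large $n$ and all $\mu>0$, the worst-case total variation $\frac14$-mixing time of the chain $(X_t,\eta_t)$ lies between $c(n^2+\mu^{-1}\log n)$ and $C(n^2+\mu^{-1}\log n)$. Moreover, for all $x$, $\eta_0$ and $\varepsilon\in(0,1)$,*
$$
\mathcal P_{\eta_0}\Big(t_{\rm mix}(\varepsilon,x,\eta)>C\big(n^2\log(2/\varepsilon)+\mu^{-1}\log(n/\varepsilon)\big)\Big)\le\varepsilon .
$$

*Proof.* We turn (8) into a Nash inequality by local averaging, as in [4]. Let $F$ be a probability density on $V\times V\times\Omega$, and write $F=g+h$ as before. For an integer $r\in[1,n]$, let $\bar g$ be the average of $g(\cdot+z)$ over $z\in\{0,\dots,r-1\}^{2d}$. Then $\bar g$ has mean one and $0\le\bar g\le(n/r)^{2d}$. By (7) and (8),
$$
\|F\|^2\le\|h\|^2+2\|g-\bar g\|^2+2\|\bar g\|^2\le C(r^2+1/\mu)\,\mathcal E(F)+2(n/r)^{2d}.
$$
If $v=\|F\|^2\ge4$, take $r=\lceil n(4/v)^{1/(2d)}\rceil$. The last term is then at most $v/2$, so
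$$
v\le C\big(n^2v^{-1/d}+1+1/\mu\big)\,\mathcal E(F).
$$
Apply this to $P_tF$ and use $\frac d{dt}\|P_tF\|^2=-2\mathcal E(P_tF)$. If $\|F\|^2\le3N^2$, then $\|P_tF\|^2$ is at most $4$ by time
$$
t_0=C\int_4^{3N^2}\big(n^2v^{-1/d}+1+1/\mu\big)\frac{dv}v\le C\big(n^2+\mu^{-1}\log n\big).
$$
By (6), every such $F$ satisfies
$$
\|P_{t_0+t}F-1\|\le\sqrt3\,e^{-t/T}. \tag{12}
$$

Take $F=f$ from Section 4. By (12), the triple is within $1/4$ of stationarity in total variation at time $s+t_0+2T$. So is its marginal $(X_t,\eta_t)$, which proves the upper bound.

For the quenched statement, apply (12) to both $f$ and the density $\varphi+1$. As in (10),
$$
4\,\mathbb E\big[\delta_{s+2t_0+t}(x,\eta)^2\big]\le\langle P_{t_0+t}f-1,\,P_{t_0}\varphi\rangle\le3e^{-t/T}.
$$
Take $t=3T\log(1/\varepsilon)$ and use Markov's inequality.

For the lower bound, (11) gives $\Delta(n^2/40)>1/4$. Also, start with all edges closed and let $t=(\log N)/(4\mu)$. The mean number of open edges at time $t$ is below its stationary value by $dpN^{3/4}$, while the variance is at most $dN$ under both laws. By Chebyshev's inequality, the distance from stationarity at time $t$ tends to $1$ as $n\to\infty$. $\square$

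Theorem 5 and (11) give the order $n^2+1/\mu$ conjectured in [13] whenever $\mu\ge n^{-2}\log n$. For smaller $\mu$, we do not settle whether the walk alone, from a given starting point, mixes to fixed accuracy in time $O(n^2+1/\mu)$.
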